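\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}

\begin{document}

\title[Schr\"odinger equations with mixed-type nonlinearities]{A sharp existence criterion and multiplicity without symmetry for Schr\"odinger equations with mixed-type nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the periodic equation $-\Delta u+V(x)u=g(x,u)$ in $\R^N$, where $0\notin\sigma(-\Delta+V)$ and $g$ is subcritical and satisfies the weak Nehari monotonicity condition. Under a mild nondegeneracy assumption, which cannot be dropped, we give a necessary and sufficient condition for a nontrivial solution to exist. Whenever it holds, there are a ground state and infinitely many geometrically distinct solutions, whether or not $g$ is odd. In particular, super-quadratic growth on a set of positive measure suffices, with no condition at infinity outside that set.
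\medskip

\noindent\textbf{Keywords:} strongly indefinite functional, Cerami sequences, ground state, multibump solutions, unique continuation.

\noindent\textbf{AMS Subject Classification:} 35Q55, 35J20, 35B60, 58E05
\end{abstract}

\section{Introduction}

Solutions of the stationary Schr\"odinger equation
\begin{equation}\label{eq}
-\Delta u+V(x)u=g(x,u),\qquad u\in H^1(\R^N),\quad N\ge1,
\end{equation}
describe gap solitons in photonic crystals \cite{Pankov}. In a crystal made of several materials, the response $g(x,\cdot)$ may be of Kerr type at some points, saturate at others, and vanish elsewhere. A model for $N\le3$ is
$$
g(x,u)=\Gamma_1(x)u^3+\Gamma_2(x)\frac{u^3}{1+u^2}
$$
with bounded periodic $\Gamma_1,\Gamma_2\geq0$. Our purpose is to decide exactly when such a medium carries a bound state. Throughout we assume
\begin{enumerate}
\item[(V)] $V\in L^\infty(\R^N)$ is $\Z^N$-periodic and $0\notin\sigma(A)$, where $A:=-\Delta+V$.
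\end{enumerate}
The function $g$ is Carath\'eodory and $\Z^N$-periodic in $x$, and $G(x,s):=\int_0^sg(x,\xi)\,d\xi$. We label the following conditions as in \cite{BM}.
\begin{enumerate}
\item[(G1)] $g(x,s)/s\to0$ as $s\to0$, uniformly in $x$.
\item[(G2)] $|g(x,s)|\le C(1+|s|^{p-1})$ for some $p\in(2,2^*)$, where $2^*=2N/(N-2)$ if $N\geq3$ and $2^*=\infty$ otherwise.
\item[(G3)] $G(x,s)/s^2\to\infty$ as $|s|\to\infty$ for all $x$ in a set $K$ of positive measure.
\item[(G4)] For a.e. $x$, $g(x,s)/|s|$ is nondecreasing in $s$ on each open half-line.
\end{enumerate}
Solutions are the critical points of
$$
\cJ(u):=\frac12\int_{\R^N}|\nabla u|^2+V(x)u^2\,dx-\int_{\R^N}G(x,u)\,dx
$$
on $X:=H^1(\R^N)=X^+\oplus X^-$, where $X^\pm$ correspond to the positive and negative spectrum of $A$. Nontrivial solutions lie in the Nehari--Pankov set $\cN:=\{u\in X\setminus X^-:\cJ'(u)|_{\R u\oplus X^-}=0\}$. A solution minimizing $\cJ$ on $\cN$ is a \emph{ground state}. Solutions are \emph{geometrically distinct} if they are not $\Z^N$-translates of each other.

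For $K=\R^N$, ground states, and infinitely many solutions for odd $g$, were found by Szulkin and Weth \cite{SW} under strict monotonicity. The weak form (G4) is treated in \cite{Liu,Med,PKS}. Bieganowski and Mederski \cite{BM} allowed a closed periodic set $K\ne\R^N$, with a uniform limit in (G3), under two further hypotheses. Outside $K$ they required $g(x,s)=\Theta(x)s$ for large $|s|$, with $\Theta$ bounded, and they required that $0$ is not a Dirichlet eigenvalue of $A-\Theta$ there. They obtained a solution below a minimax level, and infinitely many for odd $g$.

Super-quadratic growth on an open set is also the subject of \cite{TLY,TCLY}; the second paper includes ground states and multiplicity for odd $g$. Some results there do not use (G4) and are not comparable with ours. Sufficient conditions for asymptotically linear $g$ are given in \cite{LS,DL,CZ}. Multiplicity without oddness goes back to S\'er\'e \cite{Sere} and Coti Zelati and Rabinowitz \cite{CR}. For indefinite $A$ see \cite{Ack,Chen,KS}, where the solution to be glued either comes from an Ambrosetti--Rabinowitz type condition or is assumed to have a nontrivial local invariant.

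Put $\theta(x,s):=g(x,s)/s$, $\theta(x,0):=0$ and $H(x,s):=\frac12g(x,s)s-G(x,s)$. By (G1) and (G4), both $\theta$ and $H$ are nonnegative and nondecreasing in $|s|$ on each half-line (see Section \ref{sec:var}). So the limits
$$
\Theta_\pm(x):=\lim_{s\to\pm\infty}\theta(x,s),\qquad H_\pm(x):=\lim_{s\to\pm\infty}H(x,s)
$$
exist in $[0,\infty]$. Our nondegeneracy assumption is
\begin{enumerate}
\item[(T)] Either $\{\Theta_+>0\}\cap\{\Theta_->0\}$ has positive measure, or $H_+,H_-\in\{0,\infty\}$ a.e.
\end{enumerate}
The first alternative says only that, on a set of positive measure, $g(x,\cdot)$ vanishes identically on neither half-line. It follows from (G3), and it holds for every odd $g\not\equiv0$. The second covers the usual one-sided nonlinearities, such as the positive part of the model above. With the conventions $a/\infty=0$ and $a/0=\infty$ for $a>0$, the existence criterion is
\begin{enumerate}
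\item[(C)] There is $f\in L^2(\R^N)$ such that
$\displaystyle\int_{\R^N}fA^{-1}f\,dx>\int_{\{f>0\}}\frac{f^2}{\Theta_+}\,dx+\int_{\{f<0\}}\frac{f^2}{\Theta_-}\,dx.$
\end{enumerate}

\begin{Th}\label{Th1}
Under (V), (G1), (G2), (G4) and (T), the following are equivalent:
\begin{enumerate}
\item[(i)] condition (C) holds;
\item[(ii)] \eqref{eq} has a nontrivial solution;
\item[(iii)] \eqref{eq} has a ground state;
\item[(iv)] \eqref{eq} has infinitely many geometrically distinct solutions.
\end{enumerate}
In this case the energy of the ground states is
\begin{equation}\label{c}
c:=\inf_{w\in X^+\setminus\{0\}}\ \sup_{t\ge0,\ \varphi\in X^-}\cJ(tw+\varphi)>0.
\end{equation}
\end{Th}

Statement (iv) has a more precise form. A sequence $(z_n^1,\dots,z_n^k)\in(\Z^N)^k$ is called \emph{separating} if $|z_n^i-z_n^j|\to\infty$ for $i\ne j$.

\begin{Th}\label{Th2}
Under (V), (G1), (G2), (G4), (T) and (C), at least one of the following holds.
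\begin{enumerate}
\item[(a)] There are uncountably many geometrically distinct ground states.
\item[(b)] There is a ground state $u_0$ such that, for every $k\ge2$ and every separating sequence, \eqref{eq} has solutions $u_n$ with $\|u_n-\sum_{i=1}^ku_0(\cdot-z_n^i)\|_{H^1}\to0$ and $\cJ(u_n)\to kc$.
\end{enumerate}
\end{Th}

Alternative (a) is needed, since all nontrivial solutions of $-u''+u=u^3$ in $H^1(\R)$ have the same energy.

\begin{Cor}\label{Cor1}
Under (V) and (G1)--(G4), equation \eqref{eq} has a ground state and infinitely many geometrically distinct solutions.
\end{Cor}

Thus both extra hypotheses of \cite{BM}, as well as oddness, can be removed, and $K$ may have empty interior. To our knowledge the multiplicity statement is new even for $K=\R^N$. For symmetric slopes, (C) says that the spectrum crosses $0$.

\begin{Cor}\label{Cor2}
Assume (V), (G1), (G2), (G4) and $\Theta_+=\Theta_-=:\Theta$. Then each of (i)--(iv) holds if and only if
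$$
0\in\sigma\big(-\Delta+V-t\min\{\Theta,M\}\big)\quad\text{for some }t\in(0,1),\ M>0.
$$
\end{Cor}

Without (T) the equivalence in Theorem \ref{Th1} is false: we construct a one-sided $g$ for which (ii) holds and (C) fails. We do not know whether (C) remains sufficient for existence when (T) fails.

The first step of the proof is to observe that (G1), (G2) and (G4) imply $\theta\le\eps+C_\eps H^{1/\kappa}$ for some $\kappa>\max\{1,N/2\}$. Bounds of this type appear as a hypothesis in Ding and Lee \cite{DL}. The bound lets us apply unique continuation to the rescaled limit of an unbounded Cerami sequence, however singular $\Theta_\pm$ may be. For bounded slopes, unique continuation was used in a related way by Chen and Zhang \cite{CZ}. The second step is a gluing theorem for the $\mathcal C^1$ functional obtained by maximizing over $X^-$, a reduction used also in \cite{Ack,BM}. The deformation follows the scheme of \cite{Sere,CR}. The required lower bound comes from a weakly continuous function separating the two sides of the Nehari set.

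Section \ref{sec:abs} contains the abstract theory. In Section \ref{sec:var} we show that (C) makes $c$ finite. The abstract hypotheses are checked in Section \ref{sec:ver}, Cerami sequences are treated in Section \ref{sec:cer}, and the main results are proved in Section \ref{sec:proofs}. The counterexample is in Appendix \ref{app}.

\section{Critical point theory}\label{sec:abs}

Let $E$ be a separable real Hilbert space with a unitary action $\tau$ of $\Z^N$ such that $\tau_zw\weakto0$ as $|z|\to\infty$ for each $w$. Let $F\in\mathcal C^1(E,\R)$ be invariant, with $F(0)=0$, and assume:
\begin{itemize}
\item[(F1)] $\nabla F(w)=w+o(\|w\|)$ as $w\to0$.
\item[(F2)] $F(tw)\le F(w)+\frac{t^2-1}2\langle\nabla F(w),w\rangle$ for $w\in E$, $t\ge0$.
\item[(F3)] $\nabla F$ is bounded on bounded sets and sequentially weak-to-weak continuous. Moreover $\nabla F(w+r_n)-\nabla F(w)-\nabla F(r_n)\to0$ whenever $r_n\weakto0$.
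\end{itemize}
By (F1) we can fix $r>0$ such that
\begin{equation}\label{small}
\langle\nabla F(w),w\rangle\ge\tfrac12\|w\|^2,\quad\text{hence}\quad F(w)\ge\tfrac14\|w\|^2,\qquad\text{for }\|w\|\le r.
\end{equation}
Set $c:=\inf_{w\ne0}\sup_{t\ge0}F(tw)\in[r^2/4,\infty]$. By (F2) and \eqref{small},
\begin{equation}\label{neh}
w\ne0,\ \langle\nabla F(w),w\rangle=0\quad\Longrightarrow\quad F(w)\ge c,\ \|w\|>r.
\end{equation}
We fix a locally Lipschitz field $Y$ on $\{\nabla F\ne0\}$ with $\|Y\|\le1$ and $\langle\nabla F,Y\rangle\ge\frac12\|\nabla F\|$.

\begin{Th}\label{ThCer}
If $c<\infty$, there are $b\in(0,c]$ and $w_n\in E$ with $F(w_n)\to b$ and $(1+\|w_n\|)\nabla F(w_n)\to0$.
\end{Th}

\begin{proof}
Let $b$ be the infimum of $\sup F\circ\gamma$ over all continuous $\gamma:[0,\infty)\to E$ with $\gamma(0)=0$ and $\|\gamma(t)\|\to\infty$. Then $r^2/4\le b\le c$. If the claim fails, there is $\eps\in(0,b/2)$ such that $(1+\|w\|)\|\nabla F(w)\|\ge\eps$ whenever $|F(w)-b|\le2\eps$.

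Take a Lipschitz $\chi:\R\to[0,1]$ supported in $(b-2\eps,b+2\eps)$ and equal to $1$ on $[b-\eps,b+\eps]$. The field $-\frac2\eps(1+\|w\|)\chi(F(w))Y(w)$ generates a global flow. Its time-$2\eps$ map $\eta$ fixes $0$, sends $\{F\le b+\eps\}$ into $\{F\le b-\eps\}$, and satisfies $1+\|\eta(w)\|\ge e^{-4}(1+\|w\|)$. Composing $\eta$ with an almost optimal path contradicts the definition of $b$.
\end{proof}

\begin{Lem}\label{split}
Let $k\geq1$, let $(z_n^1,\dots,z_n^k)$ be separating, and suppose $\tau_{-z_n^i}w_n\weakto w^i$ for each $i$. Put $r_n:=w_n-\sum_i\tau_{z_n^i}w^i$. Then
$$
F(w_n)=\sum_iF(w^i)+F(r_n)+o(1),\qquad \nabla F(w_n)=\sum_i\tau_{z_n^i}\nabla F(w^i)+\nabla F(r_n)+o(1),
$$
and $\|w_n-\sum_i\tau_{z_n^i}w_0\|^2=\sum_i\|w^i-w_0\|^2+\|r_n\|^2+o(1)$ for every $w_0\in E$.
\end{Lem}

\begin{proof}
If $r_n\weakto0$, then (F3) and dominated convergence give
$$
F(w+r_n)-F(w)-F(r_n)=\int_0^1\langle\nabla F(w+tr_n)-\nabla F(tr_n),r_n\rangle\,dt\to0.
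$$
Using this, (F3) and invariance, we remove the terms $\tau_{z_n^i}w^i$ one at a time. Removing one does not change the other weak limits. The last identity holds because $r_n$ and the $\tau_{z_n^i}(w^i-w_0)$ are asymptotically orthogonal.
\end{proof}

\begin{Th}\label{ThGlue}
Let $w_0$ be an isolated point of $\{w:\nabla F(w)=0,\ F(w)=c\}$, and suppose $F(tw_0)<c$ for all positive $t\ne1$. Let $k\ge2$, let $(z_n^1,\dots,z_n^k)$ be separating, and put $a_n:=\sum_i\tau_{z_n^i}w_0$. Then $F$ has critical points $w_n$ with $w_n-a_n\to0$ and $F(w_n)\to kc$.
\end{Th}

\begin{proof}
Choose $\rho\in(0,r/2)$ such that $w_0$ is the only critical point at level $c$ in $B_0:=\overline B(w_0,\rho)$. Note that $0\notin B_0$. Put $B_n:=\overline B(a_n,\rho)$ for $n\geq1$.

\emph{Step 1: compactness.} If $v_j\in B_n$, $\nabla F(v_j)\to0$ and $v_j\weakto v$, then $\nabla F(v)=0$ and $\nabla F(v_j-v)\to0$ by (F3). Hence $v_j\to v$ by \eqref{small}. So the Palais--Smale condition holds in each $B_n$. We also claim that
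\begin{equation}\label{conc}
w_n\in B_n,\quad\nabla F(w_n)\to0,\quad\limsup F(w_n)\le kc\quad\Longrightarrow\quad w_n-a_n\to0.
\end{equation}
Along a subsequence Lemma \ref{split} applies, with $w^i\in B_0$ and $\limsup\|r_n\|\le\rho$. The $w^i$ are critical points, so $F(w^i)\ge c$ and $\nabla F(r_n)\to0$. Then $r_n\to0$ by \eqref{small}. Thus $F(w^i)=c$ and $w^i=w_0$ for all $i$, which proves \eqref{conc}.

The same argument applies to subsequences. So there is $\delta>0$ such that, for large $n$,
\begin{equation}\label{ann}
\|\nabla F(w)\|\ge\delta\qquad\text{if }\rho/2\le\|w-a_n\|\le\rho\text{ and }F(w)\le kc+\delta.
\end{equation}

\emph{Step 2: a $k$-dimensional surface.} Let $\sigma:=\rho/(4k\|w_0\|)$ and $P:=[1-\sigma,1+\sigma]^k$. Put $\gamma_n(t):=\sum_it_i\tau_{z_n^i}w_0$ for $t\in P$, so that $\|\gamma_n(t)-a_n\|\le\rho/4$. Let $\beta:=c-\max_\pm F((1\pm\sigma)w_0)>0$, and fix any
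$$
0<\eps<\min\{\beta/3,\ \delta,\ \delta\rho/16\}.
$$
By Lemma \ref{split} and compactness of $P$, $F(\gamma_n(t))\to\sum_iF(t_iw_0)$ uniformly on $P$. Hence, for large $n$,
\begin{equation}\label{upper}
F\circ\gamma_n\le kc+\eps\ \text{ on }P,\qquad F\circ\gamma_n\le kc-2\eps\ \text{ on }\partial P.
\end{equation}

\emph{Step 3: a separating function.} Let $|w|_*:=\sum_j2^{-j}|\langle w,e_j\rangle|$, where $(e_j)$ is an orthonormal basis. This norm induces the weak topology on bounded sets. Define
$$
S_\pm:=\Big\{w\in B_0:\ F(w)\le c-\frac\eps{2k},\ \ \pm\langle\nabla F(w),w\rangle>0\Big\}.
$$
By \eqref{neh}, $S_+\cup S_-=B_0\cap\{F\le c-\eps/(2k)\}$. Applying (F2) with $w=(1\mp\sigma)w_0$ and $tw=w_0$ shows that $(1\mp\sigma)w_0\in S_\pm$.

We claim that $S_+$ and $S_-$ have positive $|\cdot|_*$-distance. Otherwise there are $w\in B_0$ and $x_j,y_j\weakto0$ with $w+x_j\in S_+$ and $w+y_j\in S_-$. Here $\|x_j\|,\|y_j\|<r$. By (F3) and \eqref{small},
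$$
0>\langle\nabla F(w+y_j),w+y_j\rangle=\langle\nabla F(w),w\rangle+\langle\nabla F(y_j),y_j\rangle+o(1)\ge\langle\nabla F(w),w\rangle+o(1).
$$
Thus $\langle\nabla F(w),w\rangle\le0$, and so $\langle\nabla F(w+s_jx_j),w+s_jx_j\rangle=0$ for some $s_j\in[0,1]$. By \eqref{small}, $F(s_jx_j)\le F(x_j)$. Now \eqref{neh} and Lemma \ref{split} give
$$
c\le F(w+s_jx_j)=F(w)+F(s_jx_j)+o(1)\le F(w+x_j)+o(1)\le c-\frac\eps{2k}+o(1),
$$
which is absurd. Therefore $\ell(w):=\operatorname{dist}_*(w,S_-)-\operatorname{dist}_*(w,S_+)$ is a $|\cdot|_*$-Lipschitz function on $E$ with $\pm\ell>0$ on $S_\pm$.

\emph{Step 4: a lower bound.} We show that, for large $n$, every continuous $\gamma:P\to B_n$ with $\gamma=\gamma_n$ on $\partial P$ satisfies $\max F\circ\gamma>kc-\eps$. Suppose that maps $\tilde\gamma_n$ violate this along a subsequence.

We have $|\tau_{-z_n^i}\gamma_n(t)-t_iw_0|_*\to0$ uniformly on $P$. So, for large $n$, $\ell(\tau_{-z_n^i}\tilde\gamma_n(t))$ is positive on the face $t_i=1-\sigma$ and negative on the face $t_i=1+\sigma$. The Poincar\'e--Miranda theorem gives $v_n\in\tilde\gamma_n(P)$ with $\ell(\tau_{-z_n^i}v_n)=0$ for all $i$. Along a subsequence, $\tau_{-z_n^i}v_n\weakto w^i\in B_0$ and $\ell(w^i)=0$. Hence $F(w^i)>c-\eps/(2k)$. In Lemma \ref{split} we have $F(r_n)\ge0$ for large $n$, so $\liminf F(v_n)\ge kc-\eps/2$, a contradiction.

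\emph{Step 5: deformation.} Fix a large $n$, and suppose that $B_n\cap\{|F-kc|\le2\eps\}$ contains no critical point. By Step 1, $\|\nabla F\|\ge\mu>0$ on this set. Take a locally Lipschitz $\chi:E\to[0,1]$ such that
$$
\chi=1\text{ on }\{\|w-a_n\|\le3\rho/4,\ |F-kc|\le\eps\},\qquad\chi=0\text{ outside }\{\|w-a_n\|<\rho,\ |F-kc|<2\eps\}.
$$
Let $\eta$ be the flow of $-\chi Y$ and $T:=5\eps/\mu$. The flow preserves $B_n$ and, by \eqref{upper}, fixes $\gamma_n(\partial P)$.

Suppose a trajectory starting in $\gamma_n(P)$ has $F>kc-\eps$ at time $T$. If it stays in $\overline B(a_n,3\rho/4)$, then $F$ drops by at least $\mu T/2>2\eps$. Otherwise it spends time at least $\rho/4$ in the annulus $\rho/2\le\|w-a_n\|\le3\rho/4$, and by \eqref{ann} $F$ drops by at least $\delta\rho/8>2\eps$. Both cases contradict \eqref{upper}. Hence $F\le kc-\eps$ on $\eta(T,\gamma_n(P))$, contrary to Step 4.

So for every small $\eps$ and all large $n$, $B_n$ contains a critical point with $|F-kc|\le2\eps$. A diagonal argument and \eqref{conc} finish the proof.
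\end{proof}

\section{Variational setting and construction of a test function}\label{sec:var}

From now on (V), (G1), (G2) and (G4) are assumed. Integrals without a domain are over $\R^N$, and $|\cdot|_q$ is the $L^q$-norm. We give $X$ the usual equivalent Hilbert norm, for which $X^+\perp X^-$ and
$$
\cB(u,v):=\int\nabla u\cdot\nabla v+Vuv=\langle u^+,v^+\rangle-\langle u^-,v^-\rangle,\qquad u^\pm,v^\pm\in X^\pm.
$$
The translations $\tau_zu:=u(\cdot-z)$, $z\in\Z^N$, are unitary and preserve $X^\pm$. We write $\cJ(u)=\frac12\cB(u,u)-\Phi(u)$, where $\Phi(u):=\int G(x,u)$.

By (G1) and (G4), $\theta(x,\cdot)$ is continuous, nonnegative and nondecreasing in $|s|$ on each half-line. Hence $g(x,\cdot)$ is nondecreasing, and $\Phi$ is convex and nonnegative. By (G1) and (G2), for each $\eps>0$,
\begin{equation}\label{growth}
0\le\theta(x,s)\le\eps+c_\eps|s|^{p-2}.
\end{equation}
As usual, it follows that $\Phi\in\mathcal C^1$ and $\nabla\Phi(u)=o(\|u\|)$ at $0$, and that $\nabla\Phi$ is bounded on bounded sets and sequentially weak-to-weak continuous. For $s\zeta\ge0$ we have
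\begin{equation}\label{tang}
G(x,\zeta)-G(x,s)-\tfrac12\theta(x,s)(\zeta^2-s^2)=\int_s^\zeta\big(\theta(x,\xi)-\theta(x,s)\big)\xi\,d\xi\ge0.
\end{equation}
Taking $\zeta=0$ gives
\begin{equation}\label{H}
H(x,s)=\int_0^s\big(\theta(x,s)-\theta(x,\xi)\big)\xi\,d\xi.
\end{equation}
Thus $H$ is nonnegative and nondecreasing in $|s|$ on each half-line, and $H_\pm(x)>0$ exactly when $\Theta_\pm(x)>0$.

\begin{Lem}\label{finite}
If (C) holds, then the level $c$ in \eqref{c} is finite.
\end{Lem}

\begin{proof}
Take $f$ from (C) and put $\theta_M(x):=\theta(x,M\operatorname{sgn}f(x))$. The right side of (C) is finite, so the sets $D_j:=\{|x|\le j,\ \theta_j(x)\ge1/j\}$ exhaust $\{f\ne0\}$ up to a null set. Replacing $f$ by $f\chi_D$, where $D=D_j$ with $j$ large, preserves (C). By dominated convergence we can then fix $M\ge j$ such that $v:=A^{-1}f$ satisfies
$$
\cB(v,v)=\int fA^{-1}f>\int_Df^2/\theta_M.
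$$
In particular $v^+\ne0$. For $x\in D$, $s\in\R$ and $t\ge0$,
$$
G(x,s)\ge tfs-\frac{t^2f^2}{2\theta_M}-\frac{M^2\theta_M}2.
$$
This is trivial if $fs\le0$. Otherwise it follows from $G(x,s)\ge\frac12\theta_M(s^2-M^2)$, a consequence of \eqref{tang}. Put $C_M:=\frac12M^2\int_D\theta_M<\infty$. For $u\in tv^++X^-$ we obtain
$$
\cJ(u)\le\tfrac12\cB(u,u)-t\cB(v,u)+\tfrac{t^2}2\cB(v,v)+C_M=\tfrac12\cB(u-tv,u-tv)+C_M\le C_M,
$$
because $u-tv\in X^-$.
\end{proof}

\section{Verification of (F1)--(F3)}\label{sec:ver}

Let $E:=X^+$. For $w\in E$, the functional $\cJ$ is strictly concave and anticoercive on $w+X^-$. It has a unique maximizer $m(w)$ there, characterized by $(\nabla\cJ(m(w)))^-=0$. The map $m$ commutes with translations, and $m(0)=0$. Put $F:=\cJ\circ m$. The level $c$ of Section \ref{sec:abs} is then the one in \eqref{c}.

For $u\in X$ and $d:=u-m(u^+)\in X^-$, convexity of $\Phi$ gives $\langle\nabla\cJ(u),d\rangle=\langle\nabla\cJ(u)-\nabla\cJ(m(u^+)),d\rangle\le-\|d\|^2$. Hence
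\begin{equation}\label{mono}
\|u-m(u^+)\|\le\|(\nabla\cJ(u))^-\|.
\end{equation}
Taking $u=w'+m(w)^-$ with $w'\to w$ shows that $m$ is continuous. Taking $u=w$ gives $\|m(w)-w\|\le\|\nabla\Phi(w)\|$. So $m$ is bounded on bounded sets, and $m(w)=w+o(\|w\|)$ at $0$. The inequalities
$$
\cJ(w'+m(w)^-)-\cJ(m(w))\le F(w')-F(w)\le\cJ(m(w'))-\cJ(w+m(w')^-)
$$
show that $F\in\mathcal C^1$ and $\nabla F(w)=\nabla\cJ(m(w))$. This gives (F1). It also shows that $m$ is a bijection between the critical points of $F$ and those of $\cJ$, and that it maps $\{w\ne0:\langle\nabla F(w),w\rangle=0\}$ onto $\cN$.

The inequality in the next lemma is essentially \cite[Lemma 2.2]{SW}.

\begin{Lem}\label{ray}
(F2) holds. Moreover, suppose $u$ is a solution and $F(tu^+)=F(u^+)$ for some $t>0$. Then $su$ is a solution with $\cJ(su)=\cJ(u)$ for all $s$ between $1$ and $t$.
\end{Lem}

\begin{proof}
For $s,\zeta\in\R$ and $t\ge0$ we have
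$$
G(x,\zeta)\ge G(x,s)+\theta(x,s)\big(ts\zeta-\tfrac{t^2+1}2s^2\big).
$$
If $s\zeta\ge0$, this follows from \eqref{tang} and $(\zeta-ts)^2\ge0$. If $s\zeta<0$, the right side is at most $-H(x,s)\le0$. Taking $s=u(x)$ and $\zeta=tu(x)+\varphi(x)$ and integrating, we get
\begin{equation}\label{SW}
\cJ(tu+\varphi)\le\cJ(u)+\cJ'(u)\big[\tfrac{t^2-1}2u+t\varphi\big]-\tfrac12\|\varphi\|^2,\qquad u\in X,\ \varphi\in X^-.
\end{equation}
For $u=m(w)$ and $tu+\varphi=m(tw)$ this yields (F2).

In the second assertion, \eqref{SW} forces $m(tu^+)=tu$. Since $\cB(u,u)=\int\theta(x,u)u^2$, we find
$$
0=\cJ(u)-\cJ(tu)=\int\int_{u(x)}^{tu(x)}\big(\theta(x,\xi)-\theta(x,u(x))\big)\xi\,d\xi\,dx.
$$
By monotonicity and continuity, $\theta(x,su)=\theta(x,u)$ a.e. for all $s$ between $1$ and $t$. Hence $\cJ'(su)=s\cJ'(u)=0$ for these $s$, and $\cJ(su)$ is constant.
\end{proof}

Let $Q_z:=z+(0,1)^N$. We need a splitting property of Br\'ezis--Lieb type; compare \cite{Ack}.

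\begin{Lem}\label{BL}
Let $(a_n)$ and $(b_n)$ be bounded in $X$, with $\sup_z\min\{|a_n|_{L^p(Q_z)},|b_n|_{L^p(Q_z)}\}\to0$. Then $\nabla\cJ(a_n+b_n)-\nabla\cJ(a_n)-\nabla\cJ(b_n)\to0$.
\end{Lem}

\begin{proof}
Put $d_n:=g(x,a_n+b_n)-g(x,a_n)-g(x,b_n)$ and
$$
\delta_{n,z}:=|d_n|_{L^{p'}(Q_z)},\qquad\alpha_{n,z}:=\|a_n\|_{H^1(Q_z)}+\|b_n\|_{H^1(Q_z)}.
$$
The H\"older and Sobolev inequalities on each cube give $\|d_n\|_{H^{-1}}^2\le C\sum_z\delta_{n,z}^2$. Also $\sum_z\alpha_{n,z}^2\le C$.

For any sequence $(z_n)$, the functions $a_n(\cdot+z_n)$ and $b_n(\cdot+z_n)$ converge in $L^p(Q_0)$ along a subsequence, and one of the two limits is zero. The Nemytskii operator is continuous from $L^p(Q_0)$ to $L^{p'}(Q_0)$, so $\sup_z\delta_{n,z}\to0$.

Given $\eps>0$, \eqref{growth} provides $\alpha>0$ such that $\delta_{n,z}\le\eps\alpha_{n,z}$ whenever $\alpha_{n,z}\le\alpha$. There are at most $C/\alpha^2$ other cubes. Hence $\limsup_n\sum_z\delta_{n,z}^2\le C\eps^2$.
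\end{proof}

\begin{Lem}\label{F3}
(F3) holds, and $m(w+r_n)-m(w)-m(r_n)\to0$ whenever $r_n\weakto0$ in $E$.
\end{Lem}

\begin{proof}
If $w_n\weakto w$, every weak cluster point $u$ of $m(w_n)$ satisfies $u^+=w$ and $(\nabla\cJ(u))^-=0$. So $m(w_n)\weakto m(w)$. The first part of (F3) follows, and $m(r_n)\weakto0$.

Lemma \ref{BL} applies to $a_n=m(w)$ and $b_n=m(r_n)$. Thus $u_n:=m(w)+m(r_n)$ satisfies
$$
\nabla\cJ(u_n)=\nabla F(w)+\nabla F(r_n)+o(1).
$$
In particular $(\nabla\cJ(u_n))^-\to0$, so $m(w+r_n)-u_n\to0$ by \eqref{mono}. Lemma \ref{BL} with $a_n=u_n$ and $b_n=m(w+r_n)-u_n$ now gives $\nabla F(w+r_n)=\nabla\cJ(u_n)+o(1)$.
\end{proof}

\section{Boundedness of Cerami sequences}\label{sec:cer}

Let $\kappa:=p/(p-2)$. Then $1/\kappa+2/p=1$ and $\kappa>\max\{1,N/2\}$.

\begin{Lem}\label{key}
For every $\eps>0$ there is $C_\eps$ such that $\theta(x,s)\le\eps+C_\eps H(x,s)^{1/\kappa}$ for a.e. $x$ and all $s$.
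\end{Lem}

\begin{proof}
Suppose $\vartheta:=\theta(x,s)>\eps$, and define $\varrho>0$ by $c_{\eps/2}\varrho^{p-2}=\vartheta/4$. By \eqref{growth}, $\theta(x,\xi)<3\vartheta/4$ for $|\xi|\le\varrho$. Hence $|s|>\varrho$, and \eqref{H} gives
$$
H(x,s)\ge\vartheta\varrho^2/8=\tfrac18(4c_{\eps/2})^{-2/(p-2)}\vartheta^\kappa.\qedhere
$$
\end{proof}

We use the strong unique continuation theorem in the following form. Let $W\in L^\kappa_\loc(\R^N)$ be real, and let $v\in H^1_\loc(\R^N)$ solve $-\Delta v=Wv$. If $\int_{B(x_0,\varrho)}v^2=O(\varrho^j)$ as $\varrho\to0$ for some $x_0$ and all $j$, then $v\equiv0$. This is \cite[Theorem 6.3]{JK} for $N\ge3$ and \cite{Ale} for $N=2$. For $N=1$ it is uniqueness for the initial value problem. The next consequence goes back to de Figueiredo and Gossez \cite{FG}.

\begin{Lem}\label{UC}
If such a solution $v$ is not identically zero, then $v\ne0$ a.e.
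\end{Lem}

\begin{proof}
Otherwise $Z:=\{v=0\}$ has a density point. Let $B_\varrho$ be the ball of radius $\varrho$ about it. Take $\eta\in\mathcal C_0^\infty(B_{2\varrho})$ with $\eta=1$ on $B_\varrho$ and $|\nabla\eta|\le C/\varrho$. The Sobolev inequality and the equation tested with $\eta^2v$ give
$$
|\eta v|_p^2\le C\varrho^{2-N/\kappa}|\nabla(\eta v)|_2^2\le C\varrho^{2-N/\kappa}\Big(\varrho^{-2}\int_{B_{2\varrho}}v^2+|W|_{L^\kappa(B_{2\varrho})}|\eta v|_p^2\Big).
$$
For small $\varrho$ the last term is absorbed. Then
$$
\int_{B_\varrho}v^2\le|B_\varrho\setminus Z|^{1/\kappa}|\eta v|_p^2=o(1)\int_{B_{2\varrho}}v^2\qquad\text{as }\varrho\to0.
$$
By iteration $v$ vanishes to infinite order, so $v\equiv0$.
\end{proof}

\begin{Prop}\label{bdd}
Assume (T). Let $(u_n)\subset X$ satisfy
$$
\inf\|u_n\|>0,\qquad\cJ(u_n)\to b\in\R,\qquad\cJ'(u_n)\to0,\qquad\cJ'(u_n)u_n\to0.
$$
Then $(u_n)$ is bounded, and \eqref{eq} has a solution $u\ne0$ with $\cJ(u)\le b$.
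\end{Prop}

\begin{proof}
We have $\int H(x,u_n)=\cJ(u_n)-\frac12\cJ'(u_n)u_n\to b$. Put $W_n:=\theta(x,u_n)$ and $v_n:=u_n/\|u_n\|$. Testing $\cJ'(u_n)$ with $u_n^+-u_n^-$, and using Lemma \ref{key} and the H\"older inequality, we get
$$
1+o(1)=\int W_nv_n(v_n^+-v_n^-)\le C\eps+C_\eps'|v_n|_p.
$$
Thus $\liminf|v_n|_p>0$. Moreover $|v_n|_p^p\le C\sup_z|v_n|_{L^p(Q_z)}^{p-2}\|v_n\|^2$. So from any subsequence we can extract a further one along which, after translations, $v_n\weakto v\ne0$ in $X$ and $v_n\to v$ in $L^p_\loc$ and a.e.

Suppose $\|u_n\|\to\infty$ along such a subsequence. By Lemma \ref{key}, $(W_n)$ is bounded in $L^\kappa_\loc$, so we may assume $W_n\weakto W$ in $L^\kappa_\loc$. Passing to the limit in $\cJ'(u_n)/\|u_n\|\to0$ gives
$$
-\Delta v+Vv=Wv.
$$
By Lemma \ref{UC}, $v\ne0$ a.e. Hence $u_n\to\pm\infty$ a.e., with the sign of $v$, and Fatou's lemma yields
\begin{equation}\label{fatou}
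\int_{\{v>0\}}H_++\int_{\{v<0\}}H_-\le b.
\end{equation}

Under the first alternative of (T), the periodic function $\min\{H_+,H_-\}$ is positive on a set of positive measure. Its integral is infinite, contrary to \eqref{fatou}. Under the second alternative, \eqref{fatou} forces $H_+=\Theta_+=0$ a.e. on $\{v>0\}$ and $H_-=\Theta_-=0$ a.e. on $\{v<0\}$. Then $W_n\to0$ a.e., so $W=0$ and $Av=0$, contrary to (V).

Thus $(u_n)$ is bounded. Along a subsequence, its translates converge weakly and a.e. to a nonzero multiple $u$ of $v$. Then $\cJ'(u)=0$, and $\cJ(u)=\int H(x,u)\le b$ by Fatou's lemma.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{Th1}]
(i)$\Rightarrow$(iii). By Lemma \ref{finite}, $c<\infty$. Take $w_n$ and $b\in(0,c]$ from Theorem \ref{ThCer}. Then $u_n:=m(w_n)$ satisfies the hypotheses of Proposition \ref{bdd}, because $\nabla\cJ(u_n)=\nabla F(w_n)$ and $\cJ'(u_n)u_n=\langle\nabla F(w_n),w_n\rangle$. We obtain a solution $u\ne0$ with $\cJ(u)\le c$. By \eqref{neh}, $\cJ\ge c$ on $\cN$. Hence $\cJ(u)=\inf_\cN\cJ=c$.

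(ii)$\Rightarrow$(i). Let $u\ne0$ be a solution. Put $W:=\theta(x,u)$, and $\Theta_u:=\Theta_\pm$ on $\{\pm u>0\}$. Suppose that $W=\Theta_u$ a.e. on $\{u\ne0\}$. Then $tu$ is a solution for every $t\ge1$, and therefore $\cJ(tu)=\cJ(u)$. This contradicts Proposition \ref{bdd}.

So there is a set $S\subset\{u\ne0\}$ of positive measure on which $W+\eps\le\Theta_u$ for all small $\eps>0$. Let $f:=(W+\eps\chi_S)u\in H^{-1}(\R^N)$. Since $A^{-1}(Wu)=u$,
$$
\int fA^{-1}f=\int Wu^2+2\eps\int_Su^2+O(\eps^2),\qquad\int_{\{f\ne0\}}\frac{f^2}{\Theta_u}\le\int Wu^2+\eps\int_Su^2.
$$
Thus $f$ satisfies the inequality in (C) when $\eps$ is small. By \eqref{growth}, the truncations $f\chi_{\{|u|\le j\}}$ belong to $L^2$, and they converge to $f$ in $L^{p'}$-norm of the difference, hence in $H^{-1}$. Truncation does not increase the right side of (C), so (C) holds.

The implications (iii)$\Rightarrow$(ii) and (iv)$\Rightarrow$(ii) are trivial. Finally, (i)$\Rightarrow$(iv) follows from Theorem \ref{Th2}, proved next, since alternative (b) gives solutions of arbitrarily large energy.
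\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
By (i)$\Rightarrow$(iii), the ground states form a nonempty closed subset of $X$. If this set has no isolated point, it is uncountable by Baire's theorem. Since $\Z^N$-orbits are countable, (a) holds.

Otherwise let $u_0$ be an isolated ground state and $w_0:=u_0^+$. As $m$ is continuous, $w_0$ is isolated among the critical points of $F$ at level $c$. By (F2), $F(tw_0)\le c$. Equality for some positive $t\ne1$ would give a segment of ground states ending at $u_0$, by Lemma \ref{ray}. So Theorem \ref{ThGlue} provides critical points $w_n$ with $r_n:=w_n-\sum_i\tau_{z_n^i}w_0\to0$ and $F(w_n)\to kc$. Applying Lemma \ref{F3} $k$ times, as in Lemma \ref{split}, we get
$$
u_n:=m(w_n)=\sum_i\tau_{z_n^i}u_0+m(r_n)+o(1).
$$
Since $m(r_n)\to0$, (b) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1}]
Since $2G/s^2\le\theta$, we have $\Theta_\pm=\infty$ on $K$, and (T) holds. For (C) it suffices to find $f\in L^2$, vanishing outside $K$, with $\int fA^{-1}f>0$.

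Let $R:=(1-\Delta)^{-1}$, and let $K_0\subset K$ be bounded and of positive measure. Choose an infinite sequence $f_n\in L^2(K_0)$ that is orthonormal for the $H^{-1}$ scalar product $\int f_1Rf_2$. Then $f_n\weakto0$ in $H^{-1}$. The supports lie in a fixed ball, so $f_n\to0$ in $H^{-2}$, that is, $|Rf_n|_2\to0$. With $U:=1-V$, the resolvent identity gives $A^{-1}=R+R(U+UA^{-1}U)R$. Hence $\int f_nA^{-1}f_n\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor2}]
Here (T) holds: the first alternative if $\Theta\not\equiv0$, the second otherwise. Let $\Theta_M:=\min\{\Theta,M\}$. Since $1/\Theta\le1/\Theta_M\le1/\Theta+1/M$, condition (C) holds for $\Theta$ if and only if it holds for some $\Theta_M$.

Substituting $f=\Theta_M^{1/2}h$, the latter says that the bounded self-adjoint operator $T_M:=\Theta_M^{1/2}A^{-1}\Theta_M^{1/2}$ has a spectral point $1/t>1$. For bounded operators, $1-S_1S_2$ is invertible exactly when $1-S_2S_1$ is. So $1-tT_M$ is invertible exactly when $A-t\Theta_M=(1-t\Theta_MA^{-1})A$ is.
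\end{proof}

\appendix
\section{A one-sided counterexample}\label{app}

\begin{Prop}
For $N=2$ there are $V$ and $g$ satisfying (V), (G1), (G2) and (G4) such that (C) fails and \eqref{eq} has a nontrivial solution.
\end{Prop}

\begin{proof}
\emph{Step 1.} We find $V$ satisfying (V) and a small disc $B$ such that the kernel $\Gamma$ of $A^{-1}$ obeys
\begin{equation}\label{green}
\Gamma(x,y)\ge1,\qquad\Gamma(x+z,y)<0\qquad\text{for }x,y\in B,\ z\in\Z^2\setminus\{0\}.
\end{equation}
General asymptotics of this kind are due to Kha, Kuchment and Raich \cite{KKR}. We argue directly for a separable potential.

Let $h=-d^2/dx^2+U$, with $U$ smooth and $1$-periodic. Suppose its first band is $[a,b]$ and the rest of its spectrum lies in $[a',\infty)$, where $a+a'>2b$. For example, take $U=\Lambda\cos2\pi x$ with $\Lambda$ large. By Floquet theory \cite[XIII.16]{RS}, the first band function $\lambda(k)$ and the kernel $q_k(x,y)$ of its fibre projection are $2\pi$-periodic and analytic in $k$ in a strip. The function $\omega(k):=b-\lambda(\pi+k)$ is even, positive for $0<|k|\le\pi$, and has a nondegenerate zero at $0$. For small real $\beta$, the numbers $\omega(i\beta)$ and $q_{\pi+i\beta}(x,y)$ are real, and
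$$
-C\beta^2\le\omega(i\beta)\le0,\qquad\operatorname{Re}\omega(k+i\beta)\ge\omega(i\beta)+c_1k^2\quad(|k|\le\pi).
$$
Fix a compact interval $I$ with $q_\pi>0$ on $I\times I$.

Let $\Pi$ be the spectral projection of $h$ for $[a,b]$. For even $n$ and $x,y\in I$, the kernel of $e^{t(h-b)}\Pi$ is
$$
p_t(x+n,y)=\frac1{2\pi}\int_{-\pi}^\pi e^{-t\omega(k)+ikn}q_{\pi+k}(x,y)\,dk.
$$
Shifting the contour gives, for all small $\beta\ge0$,
\begin{equation}\label{p1}
|p_t(x+n,y)|\le Ce^{-\beta|n|+C\beta^2t}.
\end{equation}
Now let $t\ge T\max\{1,|n|\}$, with $T$ large. We shift instead to the saddle point $i\beta$ given by $\omega'(i\beta)=in/t$, so that $|\beta|\le C|n|/t$. Laplace's method gives, uniformly,
\begin{equation}\label{p2}
p_t(x+n,y)=\frac{e^{-t\omega(i\beta)-\beta n}}{\sqrt{2\pi t\,\omega''(i\beta)}}\big(q_{\pi+i\beta}(x,y)+O(t^{-1/2})\big)\ge c_1t^{-1/2}e^{-Cn^2/t}.
\end{equation}

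For $0<\delta<(a+a'-2b)/2$, the operator $A_\delta:=-\Delta+U(x_1)+U(x_2)-2b-\delta$ is invertible. The kernel of $A_\delta^{-1}(\Pi\otimes\Pi)$ is
$$
-\int_0^\infty e^{-\delta t}p_t(x_1,y_1)p_t(x_2,y_2)\,dt.
$$
The Floquet fibres of $R_\delta:=A_\delta^{-1}(1-\Pi\otimes\Pi)$ are reduced resolvents. They are analytic and bounded in a strip, uniformly in $\delta$. Hence $\|\chi_{Q_z}R_\delta\chi_{Q_{z'}}\|\le Ce^{-c_0|z-z'|}$. We have $A_\delta R_\delta=1-\Pi\otimes\Pi$, and the kernel of $\Pi\otimes\Pi$ decays exponentially. So interior elliptic estimates in each variable give the same decay for the kernel of $R_\delta$ away from the diagonal.

Let $x,y\in I^2$, and let $z\in2\Z^2$ with $\nu:=\max|z_i|$ large. For $t\le T\nu$ we use \eqref{p1}, with a fixed small $\beta$ in the coordinate where $|z_i|=\nu$ and with $\beta=0$ in the other. For $t\ge T\nu$ the integrand is positive by \eqref{p2}, and we keep only $t\in[M\nu,2M\nu]$, where $M\ge T$. The kernel $\Gamma_\delta$ of $A_\delta^{-1}$ therefore satisfies
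$$
\Gamma_\delta(x+z,y)\le-c_1e^{-(2M\delta+C/M)\nu}+C\nu e^{-c_0\nu},
$$
with positive constants independent of $M$ and $\delta$. Choose $M$ and then $\delta$ so that $2M\delta+C/M<c_0$. Then $\Gamma_\delta(x+z,y)<0$ for all $z\in L\Z^2\setminus\{0\}$, provided $L$ is a large even integer.

Let $A$ be obtained from $A_\delta$ by rescaling $L\Z^2$ to $\Z^2$. Its kernel $\Gamma$ has a positive logarithmic singularity on the diagonal. So \eqref{green} holds for a small disc $B$ inside the rescaled square $I^2$.

\emph{Step 2.} The operator $\chi_BA^{-1}\chi_B$ is compact and self-adjoint, with positive kernel. Its largest eigenvalue $\mu>0$ has an eigenfunction $f_0\ge0$ with $\int f_0=1$. By \eqref{green}, $v:=A^{-1}f_0$ satisfies $v=\mu f_0\ge1$ on $B$, and $v<0$ on $B+z$ for $z\ne0$. Put $K:=B+\Z^2$ and
$$
g(x,s):=\mu^{-1}\chi_K(x)\min\{s,s^2\}\quad\text{for }s\ge0,\qquad g(x,s):=0\quad\text{for }s<0.
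$$
Then (G1), (G2) and (G4) hold, and $Av=f_0=g(x,v)$. So $v$ is a nontrivial solution.

On the other hand, $\Theta_+=\chi_K/\mu$ and $\Theta_-=0$. The right side of (C) is finite only if $f\ge0$ and $f=0$ outside $K$, and then it equals $\mu|f|_2^2$. For such $f$, put $f_z:=f\chi_{B+z}$. By \eqref{green},
$$
\int fA^{-1}f\le\sum_z\int f_zA^{-1}f_z\le\mu|f|_2^2.
$$
Thus (C) fails.
\end{proof}

\end{document}
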